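\documentclass{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{clm}[thm]{Claim}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\seq}[1]{\langle #1\rangle}
\newcommand{\dom}{\operatorname{dom}}

\begin{document}

\title{Pdominance and the jump: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
\noindent
Chong, Hoi, Stephan and Turetsky proved that some low r.e.\ set is
pdominant while some high r.e.\ set is not. This note gives a short,
self-contained proof of both statements. The low set is enumerated by a
single rule. The high set is built from a list of finite guesses, and its
verification needs no tree of strategies and no induction along a true
path. The same method also shortens the proof that lowness for
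Martin-L\"of randomness excludes pdominance.
\end{abstract}

\maketitle

\section{Introduction}

\noindent
The strength of an oracle can often be read off from the growth of the
functions it computes. For example, by a theorem of Martin \cite{Ma66},
the high sets are exactly those computing a function which dominates all
recursive functions. Chong, Hoi, Stephan and Turetsky \cite{CHST15}
introduced the following version of domination for partial functions.
Density variants of it have recently been studied by Zhao \cite{Zh26}.

\begin{defi}
A partial function $\psi$ \emph{pdominates} a partial function $\phi$ iff
all but finitely many $x\in\dom(\phi)$ satisfy $\phi(x)<\psi(y)$ for some
$y\in\dom(\psi)$ with $y\leq x$. A set $A$ is \emph{pdominant} iff one
partial $A$-recursive function pdominates every partial recursive function.
\end{defi}

\noindent
In contrast to Martin's theorem, pdominance cuts across the jump classes:
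among the r.e.\ sets there are a low one which is pdominant and a high one
which is not \cite[Theorems 5.1 and 5.3]{CHST15}. This is the result
reproved here, as Theorems~\ref{th:low} and~\ref{th:high}. Apart from the
short application in Section~\ref{se:lowness}, the other results of
\cite{CHST15} are not treated.

The original construction of the low set maintains a sequence of moving
intervals and later reconstructs their history. Here one number is
enumerated at each stage, and the verification looks at a single stage.
The original construction of the high set runs on a tree. Its strategies
build a dominating functional, test which computations may be believed,
diagonalise on reserved intervals and initialise one another; seven claims
verify it. Three observations remove most of this.
\begin{itemize}
\item No diagonalisation is needed during the construction. It suffices to
      copy the partial $A$-recursive functions correctly on infinitely
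      many initial segments.
\item If all pending coding is done before computations are inspected,
      then every computation which is seen can be copied at once.
\item A restraint which survives a visit to a correct guess lasts as long
      as that guess does. So raising a restraint never has to initialise
      anything, and each guess can be verified on its own.
\end{itemize}

Several ingredients are not new. Coding a $\Pi^0_2$ set into finite and
cofinite columns goes back to Shoenfield \cite{Sh61} and Sacks
\cite{Sa63}. Binns, Kjos-Hanssen, Lerman and Solomon \cite{BKLS06} use
this coding, on a tree, to separate highness from almost everywhere
domination. The use of stages at which all wrong restraints drop together
comes from Lachlan's work \cite{La66}; see Soare \cite{So76}. The guesses
below play the part of the nodes of a tree, and wrong ones may still be
cancelled infinitely often. Lowness is obtained by the usual preservation
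of jump computations \cite{So87}. Two devices are taken from
\cite{CHST15}: reading an input $2^n+b$ as a level $n$ with advice $b$,
and gaining a constant factor by using several functions in place of one.
They give the following criterion.

\begin{prop}\label{pr:bound}
Let $\psi$ be a partial function, $\theta$ a partial recursive function and
$c\geq 1$ an integer. Suppose that for infinitely many $n$ there is a
$z<c\cdot 2^n$ such that $\theta(n,z)$ is defined and
$$
  \theta(n,z)\geq\psi(y)\quad\text{for all } y\in\dom(\psi)
  \text{ with } y<2^{n+1}.
$$
Then there is a partial recursive function which $\psi$ does not pdominate.
\end{prop}

\begin{proof}
For $j<c$, define a partial recursive function by
$f_j(2^n+b)=\theta(n,cb+j)$, where $b<2^n$. Given $n$ and $z$ as in the
hypothesis, write $z=cb+j$ with $j<c$ and let $x=2^n+b$. As $x<2^{n+1}$,
one has $f_j(x)\geq\psi(y)$ for all $y\leq x$ in $\dom(\psi)$. Different
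$n$ give different $x$, and some $j$ occurs infinitely often. Then $\psi$
does not pdominate $f_j$.
\end{proof}

\noindent
The notation is standard \cite{So87}. The halting problem is $K$, the
$e$-th partial recursive function is $\varphi_e$ and its domain is $W_e$.
The $e$-th partial $X$-recursive function is $\Phi^X_e$. Its $s$-step
approximation $\Phi^X_{e,s}$ queries only numbers below $s$. The
\emph{use} of a computation is the least number above all its queries.
A set $A$ is low iff $A'\leq_T K$ and high iff $K'\leq_T A'$, where
$A'=\{i:\Phi^A_i(i)\text{ converges}\}$. Cantor's pairing function
satisfies $b\leq\seq{a,b}<(a+b+1)^2$, and the maximum of the empty set is
taken to be $0$. Section~\ref{se:re} relies on only two textbook facts:
the Limit Lemma, which says that the limits of $X$-recursive approximations
are recursive in $X'$, and the fact that
$\{i:W_i\text{ is infinite}\}\equiv_T K'$.

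\section{R.e.\ sets and pdominance}\label{se:re}

\noindent
This section contains the two constructions. In each of them $A_0$ is
empty, and $A_{s+1}$ consists of the numbers enumerated into $A$ by the end
of stage $s$.

\begin{thm}\label{th:low}
Some low r.e.\ set is pdominant.
\end{thm}

\begin{proof}
The idea is to record every halting computation in $A$, just above the
current restraint. Let $k_0,k_1,\ldots$ be a recursive enumeration without
repetitions of $\{\seq{e,x}:\varphi_e(x)\text{ converges}\}$. Let
$g(n)=4^{n+3}$, so that $\seq{e,x}<g(n)$ whenever $e,x<2^{n+2}$.

\medskip\noindent
{\bf Construction.}
At stage $s$, let $r_s$ be the largest use of a convergent computation
$\Phi^{A_s}_{i,s}(i)$ with $g(i)\leq k_s$. Enumerate $\seq{k_s,r_s}$
into $A$.

\medskip\noindent
{\bf Verification.}
As $\seq{k_s,r_s}\geq r_s$, stage $s$ can destroy a computation
$\Phi^{A_s}_{i,s}(i)$ only if $k_s<g(i)$. For each $i$ there are only
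finitely many such stages. Hence $\Phi^{A_s}_{i,s}(i)$ converges for almost
all $s$ if $i\in A'$, and diverges for almost all $s$ otherwise. By the
Limit Lemma, $A$ is low.

Define a partial $A$-recursive function $\psi$ as follows. Write the input
as $y=2^n+\sum_{i\in B}2^i$ with $B\subseteq[0,n)$. Wait until
$\Phi^A_i(i)$ has converged for every $i\in B$, and let $u$ be the largest
use of these computations. Using $A$, find the least $t$ such that $A_t$
contains the finite set
$$
  A\cap\{\seq{k,r}: k<g(n)\text{ and } r\leq u\}.
$$
Let $\psi(y)=1+\max\{\varphi_e(x):\seq{e,x}\in\{k_0,\ldots,k_{t-1}\}\}$.

Now let $\varphi_e(x)$ converge, where $x\geq\max\{e,2\}$. Choose $n$ with
$2^{n+1}\leq x<2^{n+2}$ and let $y$ be the input given by $n$ and
$B=A'\cap[0,n)$. Then $y<x$ and $\psi(y)$ is defined. Let $s$ be the
\emph{last} stage with $k_s<g(n)$; since $\seq{e,x}<g(n)$, this stage
exists and $\seq{e,x}$ is among $k_0,\ldots,k_s$.

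Each computation counted in $r_s$ has $g(i)\leq k_s<g(n)$, so $i<n$ and
neither stage $s$ nor any later stage destroys it. It is therefore one of
the true computations counted in $u$. Hence $r_s\leq u$ and
$\seq{k_s,r_s}\in A_t$. This number enters $A$ only at stage $s$, so $t>s$
and $\psi(y)>\varphi_e(x)$. Thus $\psi$ pdominates every $\varphi_e$.
\end{proof}

\begin{rem}
The approximation to $A'(i)$ changes at most $2g(i)+1$ times. So this set,
like the one in \cite{CHST15}, is superlow.
\end{rem}

\begin{thm}\label{th:high}
Some high r.e.\ set is not pdominant.
\end{thm}

\begin{proof}
Let $D=\{i:W_i\text{ is infinite}\}$. The idea is to make the $i$-th column
of $A$ cofinite for $i\in D$ and finite for $i\notin D$. Alongside $A$, one
builds partial recursive functions $\theta_e$ such that, for infinitely
many $n$, the function $\theta_e(n,\cdot)$ is a copy of $\Phi^A_e$ below
$2^{n+1}$.

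A \emph{guess} is a nonempty finite set $G$, thought of as a candidate for
$D\cap[0,\max G]$. A guess $F$ \emph{refutes} $G$ iff $F\setminus G$ has an
element below $\max G$. There is a recursive sequence $F_0,F_1,\ldots$ of
guesses such that
\begin{enumerate}
\item[(a)] every guess $G\subseteq D$ equals $F_s$ for infinitely many $s$;
\item[(b)] every $i\notin D$ belongs to $F_s$ for only finitely many $s$.
\end{enumerate}
To obtain it, enumerate without repetitions the pairs $(F,k)$ such that $F$
is a guess, $\max F\leq k$ and $|W_i|\geq k$ for all $i\in F$. Let $F_s$ be
the first component of the $s$-th pair. A guess $G\subseteq D$ occurs with
every large $k$, which gives (a). If $i\in F\setminus D$, then
$\max F\leq k\leq|W_i|<\infty$, which gives (b).

\medskip\noindent
{\bf Construction.}
At any time finitely many guesses are \emph{active}, initially none. An
active guess carries two numbers, its \emph{name} and its \emph{restraint}.
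An active guess $H$ \emph{blocks} $\seq{i,x}$ iff $\max H<i$ and the
restraint of $H$ is at least $x$. Stage $s$ has three steps.
\begin{enumerate}
\item Deactivate all guesses refuted by $F_s$. If $F_s$ is not active,
      activate it with name $s$ and restraint $0$.
\item Enumerate into $A$ every $\seq{i,x}$ with $i\in F_s$ and $x\leq s$
      which is not blocked.
\item Let $n$ be the name of $F_s$. For all $e,y<2^{n+1}$ such that
      $\theta_e(n,y)$ is still undefined and $\Phi^{A_{s+1}}_{e,s}(y)$
      converges, define $\theta_e(n,y)$ to be this value. If any such
      definition is made, raise the restraint of $F_s$ to $s$.
\end{enumerate}

\medskip\noindent
{\bf Verification.}
The set $A$ is r.e.\ and each $\theta_e$ is partial recursive. The name $n$
can only be given to $F_n$, and the restraint of a guess does not decrease
while the guess stays active.

Call a guess $G$ \emph{safe} iff $D\cap[0,\max G]\subseteq G$. By (b), a
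safe guess is refuted at only finitely many stages, so it receives only
finitely many names. Under the name $n$ it raises its restraint at most
$4^{n+1}$ times. Hence the restraint of each safe guess is bounded
throughout the construction.

\begin{clm}\label{cl:high}
$A$ is high.
\end{clm}

\begin{proof}
If $i\notin D$, then by (b) only finitely many numbers $\seq{i,x}$ enter
$A$. Suppose that $i\in D$, and let $r$ bound the restraints of the
finitely many safe guesses $H$ with $\max H<i$. By (a) there are infinitely
many $s$ with $F_s=D\cap[0,i]$. At such a stage, every unsafe guess $H$ with
$\max H<i$ is refuted, so step (2) enumerates all $\seq{i,x}$ with
$r<x\leq s$. Thus $D(i)=\lim_x A(\seq{i,x})$ for all $i$, and
$K'\equiv_T D\leq_T A'$.
\end{proof}

\begin{clm}\label{cl:copy}
Suppose that a guess $G$ receives the name $n$ and is never deactivated
afterwards. Then $\theta_e(n,y)=\Phi^A_e(y)$ whenever $\theta_e(n,y)$ is
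defined.
\end{clm}

\begin{proof}
Let $\theta_e(n,y)$ be defined at stage $s$. Then $F_s=G$, and from then on
$G$ has restraint at least $s$. It suffices to show that $A$ and $A_{s+1}$
agree below $s$. If they do not, then some $\seq{i,x}\notin A_{s+1}$ with
$x\leq s$ enters $A$ at a stage $t>s$.

As $G$ does not block this number, $i\leq\max G$. As $i\in F_t$ and $F_t$
does not refute $G$, it follows that $i\in G$. So $\seq{i,x}$ would have
been enumerated at stage $s$, had it not been blocked by some guess $H$ with
$\max H<i\leq\max G$. This $H$ survived step (1) of stage $s$, which means
that
$$
  G\cap[0,\max H]\subseteq H.
$$
Therefore every guess which refutes $H$ also refutes $G$. So $H$ is never
deactivated after stage $s$ and still blocks $\seq{i,x}$ at stage $t$, a
contradiction.
\end{proof}

\begin{clm}\label{cl:notpd}
$A$ is not pdominant.
\end{clm}

\begin{proof}
For each $m\in D$, the guess $G=D\cap[0,m]$ is safe and equals $F_s$
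infinitely often. So it eventually receives a name $n$ which it keeps
forever. Call such names \emph{final}. There are infinitely many of them, as
$D$ is infinite. If $e,y<2^{n+1}$ and $\Phi^A_e(y)$ converges, then step (3)
sees this computation at every sufficiently late stage with $F_s=G$. Hence
$\theta_e(n,y)$ is defined, and it equals $\Phi^A_e(y)$ by
Claim~\ref{cl:copy}.

Now let $\psi=\Phi^A_e$. The empty function pdominates no total function, so
assume that $\dom(\psi)$ is not empty. For each sufficiently large final
name $n$, choose $z$ at which $\psi$ takes its largest value on
$\dom(\psi)\cap[0,2^{n+1})$. Then $\theta_e(n,z)=\psi(z)$, so
Proposition~\ref{pr:bound} applies with $\theta=\theta_e$ and $c=2$.
\end{proof}

\noindent
Claims~\ref{cl:high} and~\ref{cl:notpd} give the theorem.
\end{proof}

\begin{rem}
The construction works for every infinite $\Pi^0_2$ set $D$, since such a
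set has the form $\{i:V_i\text{ is infinite}\}$ for uniformly r.e.\ sets
$V_i$. It then gives $A'\equiv_T D\oplus K$. Indeed, the proof of
Claim~\ref{cl:high} shows that $D\leq_T A'$. Conversely, given $e$, one can
use $D\oplus K$ to find a final name $n>e$. Then $e\in A'$ iff
$\theta_e(n,e)$ is defined, which $K$ decides. So every degree which is
r.e.\ in and above $\mathbf 0'$ contains the jump of an r.e.\ set which is
not pdominant. This adds the failure of pdominance to jump inversion for
r.e.\ sets \cite{Sa63}.
\end{rem}

\section{Pdominance and lowness}\label{se:lowness}

\noindent
Proposition~\ref{pr:bound} also shortens the proof of
\cite[Theorem 4.1]{CHST15}. Nothing above depends on this section. Let $H$
now denote prefix-free Kolmogorov complexity. Three known facts are used;
the original proof also rests on the first two.
\begin{itemize}
\item If $A$ is low for Martin-L\"of randomness, then
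      $H(x)\leq H^A(x)+O(1)$ for all $x$ (Nies \cite{Ni05}).
\item There is a recursive function $f$ with $H(n)\leq f(n)$ for all $n$ and
      $f(n)\leq H(n)+O(1)$ for infinitely many $n$ (Solovay; see
      \cite{BD09}).
\item $\sum_v 2^{-H(\seq{n,v})}=O(2^{-H(n)})$, by the Coding Theorem
      \cite{DH10}.
\end{itemize}

\begin{thm}
If $A$ is low for Martin-L\"of randomness, then $A$ is not pdominant.
\end{thm}

\begin{proof}
Let $\psi$ be partial $A$-recursive with nonempty domain. A prefix-free
machine with oracle $A$ can read a program for $n$, then read $n+1$ further
bits as a number $y$, and output $\seq{n,\psi(y)}$. So by the first two
facts there is a constant $d$ such that, for each $n$, all values $\psi(y)$
with $y<2^{n+1}$ lie in
$$
  V_n=\{v:H(\seq{n,v})\leq f(n)+n+d\}.
$$
The sets $V_n$ are uniformly r.e., and $|V_n|=O(2^{n+f(n)-H(n)})$ by the
third fact. Hence there is a $c$ with $|V_n|\leq c\cdot 2^n$ for infinitely
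many $n$. Let $\theta(n,0),\theta(n,1),\ldots$ be the elements of $V_n$ in
the order of their enumeration, without repetitions. For all sufficiently
large such $n$, the largest value of $\psi$ on $[0,2^{n+1})$ is
$\theta(n,z)$ for some $z<c\cdot 2^n$. So Proposition~\ref{pr:bound}
applies.
\end{proof}

\end{document}
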